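\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature estimate for degenerate equation]
{Curvature estimate for the degenerate $k$-curvature equation with general boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov proved a global $C^{1,1}$ estimate for the Dirichlet problem of the degenerate $k$-Hessian equation. We prove the corresponding estimate for graphs satisfying the Weingarten curvature equation $\sigma_{k}(\kappa)=f(X,\nu)\geq0$, for all $2\leq k\leq n$ and general boundary data. The function $f^{1/k}$ is $C^{1,1}$ and satisfies a convexity condition in $\nu$, and we assume a strict subsolution at the boundary. As an application, we solve the degenerate Dirichlet problem in $C^{1,1}$, including the nonparametric Plateau problem for $\sigma_{k}(\kappa)=0$.
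\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^{n}$ be a bounded smooth domain and let $M\subset\mathbb{R}^{n+1}$ be the graph of a function $u$ over $\ol{\Omega}$. For $2\leq k\leq n$, we study the Dirichlet problem
\begin{equation}\label{eq}
\sigma_{k}(\kappa(X))=f(X,\nu(X))\quad\text{on $M$},\qquad u=\varphi\quad\text{on $\de\Omega$}.
\end{equation}
Here $\nu$ is the downward unit normal, $\kappa=\kappa[u]$ is the vector of principal curvatures, and $\sigma_{k}$ is the $k$-th elementary symmetric function. We call $u$ admissible if $\kappa[u]$ lies in the cone $\Gamma_{k}=\{\sigma_{1}>0,\dots,\sigma_{k}>0\}$. The equation is elliptic at admissible solutions, and it may degenerate where $f$ vanishes.

The central step in solving such equations is the curvature estimate. For closed star-shaped hypersurfaces and $f=f(X)>0$, it is due to Caffarelli-Nirenberg-Spruck \cite{CNS86}. For general $f(X,\nu)>0$, Guan-Ren-Wang \cite{GRW15} treated convex solutions and the case $k=2$. Chu \cite{Chu} gave a short proof for convex solutions by working directly with the largest principal curvature. Recently Yan \cite{Yan} treated admissible solutions when $2k\geq n$; see also Yang \cite{Yang}. The constants in these estimates depend on $\inf f$.

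When $f>0$, problem (\ref{eq}) was solved by Caffarelli-Nirenberg-Spruck \cite{CNS88} for constant $\varphi$. General boundary data were treated by Ivochkina \cite{Iv89,Iv90} and Ivochkina-Lin-Trudinger \cite{ILT96}, and for $k=n$ on general domains by Guan-Spruck \cite{GS93}. The double normal derivative at the boundary is estimated there by solving the equation for it, which again requires $\inf f>0$.

When $f\geq0$, the natural regularity is $C^{1,1}$. For the Hessian equation $\sigma_{k}(D^{2}u)=f$ with $f^{1/k}\in C^{1,1}$ and general boundary data, this is a theorem of Krylov \cite{Kr90,Kr95}. Its proof was simplified by Ivochkina-Trudinger-Wang \cite{ITW04}; see \cite{CNSdeg,GTW99} for the Monge-Amp\`ere equation. For the curvature equation, Trudinger \cite{Tr90} constructed Lipschitz viscosity solutions. Jiao-Wang \cite{JW22} obtained $C^{1,1}$ solutions for \emph{zero} boundary data on convex domains, assuming $f^{1/(k-1)}\in C^{1,1}$. To our knowledge, the analogue of Krylov's theorem for (\ref{eq}) has remained open, and for $k<n$ this is so even when $f\equiv0$.

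In this paper, we prove this analogue. Write $\psi=f^{1/k}$, a nonnegative function on $\ol{\Omega}\times\mathbb{R}\times\mathbb{S}^{n}$, and extend it to be homogeneous of degree one in $\nu\in\mathbb{R}^{n+1}$. We assume
\begin{equation}\label{convex}
\text{$\psi(X,\nu)$ is convex in $\nu$.}
\end{equation}
This holds automatically when $f$ is independent of $\nu$.

\begin{theorem}\label{main}
Let $2\leq k\leq n$ and let $\psi=f^{1/k}\in C^{2}$ satisfy (\ref{convex}). Let $u\in C^{4}(\ol{\Omega})$ be an admissible solution of (\ref{eq}). Suppose that $\ul{u}\in C^{4}(\ol{\Omega})$ satisfies $\ul{u}\leq u$ in $\Omega$ and, for some $\mu_{0}>0$,
\begin{equation}\label{sub}
\ul{u}=\varphi,\quad \kappa[\ul{u}]\in\Gamma_{k},\quad
\sigma_{k}^{1/k}(\kappa[\ul{u}])\geq\psi(x,\ul{u},\ul{\nu})+\mu_{0}\quad\text{on $\de\Omega$},
\end{equation}
where $\ul{\nu}$ is the downward unit normal of the graph of $\ul{u}$. Then
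\[
\max_{X\in M,\ 1\leq i\leq n}|\kappa_{i}(X)|\leq C,
\]
where $C$ depends only on $n$, $k$, $\Omega$, $\mu_{0}$, $\|u\|_{C^{1}}$, $\|\ul{u}\|_{C^{4}}$ and $\|\psi\|_{C^{2}}$. In particular, $C$ is independent of $\inf f$.
\end{theorem}

No curvature condition on $\de\Omega$ is imposed in Theorem \ref{main}. By a $C^{1,1}$ solution of (\ref{eq}) we mean $u\in C^{1,1}(\ol{\Omega})$ with $u=\varphi$ on $\de\Omega$, such that $\kappa\in\ol{\Gamma}_{k}$ and $\sigma_{k}(\kappa)=f$ almost everywhere.

\begin{theorem}\label{existence}
Let $2\leq k\leq n$. If $k<n$, assume that $\de\Omega$ has nonnegative mean curvature. Let $\psi=f^{1/k}\geq0$ be of class $C^{1,1}$, be nondecreasing in $x_{n+1}$, and satisfy (\ref{convex}). Suppose that there is an admissible $\ul{u}\in C^{\infty}(\ol{\Omega})$ with $\ul{u}=\varphi$ on $\de\Omega$ and $\sigma_{k}(\kappa[\ul{u}])>f(x,\ul{u},\ul{\nu})$ on $\ol{\Omega}$. Then (\ref{eq}) has a $C^{1,1}$ solution.
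\end{theorem}

Under a boundary condition of Serrin type, as in \cite{Tr90}, the boundary data can be arbitrary. Let $\kappa'\in\mathbb{R}^{n-1}$ denote the principal curvatures of $\de\Omega$, with the convention $\sigma_{n}(\kappa')=0$.

\begin{corollary}\label{serrin}
Let $f=f(x)\geq0$ with $f^{1/k}\in C^{1,1}(\ol{\Omega})$. Assume that $\kappa'\in\Gamma_{k-1}$ and $\sigma_{k}(\kappa')\geq f$ on $\de\Omega$, and that some admissible $u_{0}\in C^{\infty}(\ol{\Omega})$ satisfies $\sigma_{k}(\kappa[u_{0}])>f$ on $\ol{\Omega}$. Then (\ref{eq}) has a $C^{1,1}$ solution for every $\varphi\in C^{\infty}(\de\Omega)$.
\end{corollary}

For $f\equiv0$, a spherical cap serves as $u_{0}$. For example, if $\de\Omega$ has positive mean curvature and nonnegative scalar curvature, then every smooth graph over $\de\Omega$ spans a $C^{1,1}$ graph of zero scalar curvature.

The examples known for the Monge-Amp\`ere equation (see \cite{CNSdeg}) show that the orders of regularity are the right ones. On the unit ball, $u=(1+x_{n})^{2-\ve}$ has $\sigma_{k}(\kappa)=0$ for every $k\geq2$ and boundary values in $C^{3,1-2\ve}$, but its curvature is unbounded. For $k=n$ and $f\equiv0$, solutions with smooth data need not be $C^{2}$. We do not address whether the exponent $1/k$ can be improved to $1/(k-1)$ for general boundary data.

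The proofs for Hessian equations rest on the fact that second derivatives along rotations are subsolutions of the linearized equation. This is not available for (\ref{eq}), whose operator is not jointly concave in $(D^{2}u,Du)$. Moreover, a test function depending on $\nu$ produces errors of size $\sigma_{k}^{ii}\kappa_{i}^{2}$, of which only a small multiple can be absorbed.

As in \cite{Chu}, we apply the maximum principle to a largest eigenvalue. We subtract from the second fundamental form its tangential boundary values, and take the largest eigenvalue of the result with respect to a singular metric, which is roughly
\[
\ve\eta|\xi|^{2}+\frac{\la\xi,m\ra^{2}}{\log(1+\Lambda\eta)+N|t|^{2}/\eta}.
\]
Here $\eta=u-\ul{u}$, $m$ extends the conormal of $\de M$, and $t$ is the component of $\nu$ parallel to $\de M$. The term $|t|^{2}/\eta$ controls the errors just mentioned. The logarithm makes the metric almost isotropic at a short distance from $\de M$, so that no separate interior estimate is needed. We obtain a one-sided bound for the second derivatives of $\nu$ along $\de M$, and a barrier then bounds the double normal curvature.

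This last step, the use of weights singular in the normal direction, and the idea of varying $\xi$ by rotations and dilations go back to Krylov; see also \cite{ITW04}. Our estimate of the mixed derivatives follows \cite{Iv90,ILT96}.

\section{Preliminaries}
We write the equation as $F(\kappa)=\psi(X,\nu)$, where $F=\sigma_{k}^{1/k}$ is concave and homogeneous of degree one in $\Gamma_{k}$. Positive constants $c$, $C$, and those implicit in $O(\cdot)$, are uniform: they depend only on the quantities listed in Theorem \ref{main}. Any further dependence is shown by subscripts.

At a given point we use normal coordinates whose frame $\{e_{i}\}$ diagonalizes the second fundamental form $h$. We write $A$ for the Weingarten map, so that $Ae_{i}=\kappa_{i}e_{i}$. Subscripts on scalar or $\mathbb{R}^{n+1}$-valued functions on $M$ denote derivatives, and $Y^{i}=\la Y,e_{i}\ra$. The Euclidean derivative is $D$, and $D_{i}=D_{e_{i}}$. We have $X_{ij}=-h_{ij}\nu$ and $\nu_{i}=\kappa_{i}e_{i}$, the tensor $h_{ijp}$ is symmetric, and for a tangent vector $\xi$,
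\begin{equation}\label{commute}
h_{\xi\xi ii}=h_{ii\xi\xi}+\kappa_{i}|A\xi|^{2}-\kappa_{i}^{2}h(\xi,\xi).
\end{equation}
We set $F_{i}=\de F/\de\kappa_{i}>0$, so that $\sum F_{i}\kappa_{i}=\psi$, and
\begin{gather*}
\cF=\sum_{i}F_{i},\qquad \cK=\sum_{i}F_{i}(1+|\kappa_{i}|),\qquad |Y|_{F}^{2}=\sum_{i}F_{i}(Y^{i})^{2},\\
V=\sum_{i}F_{i}\kappa_{i}^{2},\qquad V_{r}=\sum_{i\neq r}F_{i}\kappa_{i}^{2}.
\end{gather*}
For a vector-valued function $g$, $|\nabla g|_{F}^{2}$ means $\sum F_{i}|g_{i}|^{2}$. Let $b$ be the tangential part of $D_{\nu}\psi$ and define
\[
\cL g=\sum_{i}F_{i}g_{ii}-\sum_{i}b^{i}g_{i},\qquad \cJ g=\cL g+Vg.
\]
Differentiating the equation gives $\sum_{i}F_{i}h_{iij}=\la D_{X}\psi,e_{j}\ra+\kappa_{j}b^{j}$. Hence
\begin{equation}\label{LX}
\cL X=-D_{\nu}\psi,\qquad \cJ\nu=(D_{X}\psi)^{\top}.
\end{equation}

The following inequalities are of a well-known type (cf. \cite{Iv90,LT94}).

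\begin{lemma}\label{algebra}
We have
\begin{equation}\label{trace}
\cF\geq c\,(|\kappa|/\psi)^{\frac{1}{k-1}},\qquad \cF\geq c,\qquad F_{i}\geq\cF/n\ \text{ if $\kappa_{i}\leq0$}.
\end{equation}
For every index $r$, every vector $Y$ and every $\ve>0$,
\begin{gather}
\cK\leq C\cF+2\sqrt{\cF V_{r}},\label{K}\\
\sum_{i}F_{i}|\kappa_{i}Y^{i}|\leq C\sqrt{V_{r}}\,|Y|_{F}+\ve\cF|Y|+C_{\ve}\sqrt{\cF}\,|Y|_{F}.\label{drift}
\end{gather}
\end{lemma}

\begin{proof}
We have $k\cF=(n-k+1)\psi^{1-k}\sigma_{k-1}$ and $c\psi\leq|\kappa|\leq\sigma_{1}$. The Newton-Maclaurin inequality $\sigma_{k-1}^{k-1}\geq c\sigma_{1}\sigma_{k}^{k-2}$ then gives the first two parts of (\ref{trace}). The third holds because $\sigma_{k-1}(\kappa|i)\geq\sigma_{k-1}$ when $\kappa_{i}\leq0$, where $(\kappa|i)$ means that $\kappa_{i}$ is omitted. Inequality (\ref{K}) follows from $F_{r}\kappa_{r}=\psi-\sum_{i\neq r}F_{i}\kappa_{i}$.

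We claim that
\begin{equation}\label{claim}
F_{r}\kappa_{r}^{2}\leq nV_{r}+\psi|\kappa_{r}|.
\end{equation}
If $\kappa_{r}\leq0$, the last identity gives $F_{r}^{2}\kappa_{r}^{2}\leq\cF V_{r}\leq nF_{r}V_{r}$. If $\kappa_{r}>0$, put $s_{j}=\sigma_{j}(\kappa|r)$. Then $s_{k-1}\kappa_{r}^{2}=\kappa_{r}\sigma_{k}-\kappa_{r}s_{k}$, so we may assume $s_{k}<0$. In this case $k<n$ and $|s_{k}|<\kappa_{r}s_{k-1}$. Newton's inequality reads $(k+1)s_{k+1}s_{k-1}\leq\frac{k(n-k-1)}{n-k}s_{k}^{2}$. Since $s_{1}>0$, we get
\[
\sum_{i\neq r}\sigma_{k-1}(\kappa|i)\kappa_{i}^{2}
=s_{1}\sigma_{k}-k\kappa_{r}s_{k}-(k+1)s_{k+1}\geq\frac{k}{n-k}\kappa_{r}|s_{k}|,
\]
which proves (\ref{claim}).

By (\ref{claim}), either $F_{r}\kappa_{r}^{2}\leq2nV_{r}$ or $F_{r}|\kappa_{r}|\leq2\psi$. In the first case (\ref{drift}) follows from the Cauchy-Schwarz inequality, which also handles the indices $i\neq r$ in the second case. In the second case, if $2\psi\leq\ve\cF$, the $r$-th term is at most $\ve\cF|Y|$. Otherwise $|\kappa|\leq C_{\ve}$ by (\ref{trace}), and this term is at most $C_{\ve}\sqrt{\cF}|Y|_{F}$.
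\end{proof}

By (\ref{LX}), for any ambient vector field $Z$ with $\|Z\|_{C^{2}}\leq C$,
\begin{equation}\label{field}
|\la Z,\nu\ra_{i}|\leq C(1+|\kappa_{i}|),\qquad |\cJ\la Z,\nu\ra|\leq C\cK.
\end{equation}
Let $E=(0,\dots,0,-1)$ and $\chi=\la\nu,E\ra$. There is a uniform $\chi_{0}>0$ with $\chi\geq2\chi_{0}$. As in \cite{CNS88,SUW04}, we use the weight $w=\chi-\chi_{0}$. It satisfies
\begin{equation}\label{w}
\chi_{0}\leq w\leq1,\qquad |w_{i}|\leq|\kappa_{i}|,\qquad \cJ w\leq-\chi_{0}V+C.
\end{equation}

The next lemma is the only place where third derivatives of $u$ enter the maximum principle.

\begin{lemma}\label{second}
Let $\xi$ be a tangent vector field near an interior point $X_{0}$ such that, at $X_{0}$,
\begin{equation}\label{extension}
|\xi|=1,\qquad \nabla_{i}\xi=\lambda e_{i}+\Theta e_{i},\qquad \nabla^{2}_{ii}\xi=0\quad\text{for all $i$},
\end{equation}
where $\lambda\in\mathbb{R}$ and $\Theta$ is skew-symmetric. Then at $X_{0}$,
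\[
\cJ\big(h(\xi,\xi)\big)\geq-C(1+|\lambda|)(1+|A\xi|)-2|\Theta|^{2}\cK.
\]
\end{lemma}

\begin{proof}
Put $\Theta_{ij}=\la\Theta e_{i},e_{j}\ra$. For $i\neq j$, we have $F_{i}-F_{j}=c_{ij}(\kappa_{j}-\kappa_{i})$, where $c_{ij}=\frac{1}{k}\psi^{1-k}\sigma_{k-2}(\kappa|ij)>0$. We differentiate the equation twice. The concavity of $F$, assumption (\ref{convex}) and $\la D_{\nu}\psi,\nu\ra=\psi$ give
\[
\sum_{i}F_{i}h_{ii\xi\xi}\geq\sum_{i\neq j}c_{ij}h_{ij\xi}^{2}+\sum_{i}b^{i}h_{\xi\xi i}-\psi|A\xi|^{2}-C(1+|A\xi|).
\]
When we apply (\ref{commute}), the term $\psi|A\xi|^{2}$ cancels. Thus
\[
\begin{split}
\cJ\big(h(\xi,\xi)\big)\geq{}&\sum_{i\neq j}\big(c_{ij}h_{ij\xi}^{2}+4F_{i}\Theta_{ij}h_{ij\xi}+2F_{i}\kappa_{j}\Theta_{ij}^{2}\big)+2\lambda^{2}\psi\\
&+4\lambda\sum_{i}F_{i}h_{ii\xi}-2\la A\xi,\lambda b+\Theta b\ra-C(1+|A\xi|).
\end{split}
\]
The second line is $O((1+|\lambda|)(1+|A\xi|))$. The first sum equals
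\[
\sum_{i\neq j}c_{ij}\big(h_{ij\xi}+(\kappa_{j}-\kappa_{i})\Theta_{ij}\big)^{2}+2\sum_{i}F_{i}\kappa_{i}|\Theta e_{i}|^{2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
We first record a maximum principle whose constant does not depend on the region. Let $\kappa_{\max}$ be the largest principal curvature. Since $\sigma_{1}>0$, we have $|\kappa_{i}|\leq n\kappa_{\max}$.

\begin{lemma}\label{interior}
For every compact set $M'\subset M$,
\[
\max_{M'}\kappa_{\max}\leq C\big(1+\max_{\de M'}\kappa_{\max}\big),
\]
where $\de M'$ includes $M'\cap\de M$, and $C$ is independent of $M'$.
\end{lemma}

\begin{proof}
Let $\rho=R-|X|^{2}$. By (\ref{LX}) and (\ref{w}), if $R$ is a large uniform constant, then $\rho\geq1$ and
\[
\cJ(w\rho)\leq\rho(C-\chi_{0}V)+w(C-2\cF)+4|X|\sqrt{V\cF}\leq-\chi_{0}\cF+C.
\]
Let $S$ be the maximum of $\kappa_{\max}/(w\rho)$ on $M'$. Suppose that $S\geq1$ and that it is attained at an interior point. Extend a corresponding principal direction $\xi$ by (\ref{extension}) with $\lambda=0$ and $\Theta=0$. Then $h(\xi,\xi)-Sw\rho|\xi|^{2}$ has a local maximum equal to zero, and Lemma \ref{second} gives $0\geq S(\chi_{0}\cF-C)$. By (\ref{trace}), $S\leq C$.
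\end{proof}

We now turn to the boundary. Let $d$ be the distance to $\de\Omega$. We work in a strip $\{d\leq d_{0}\}$, with $d_{0}$ small and uniform. There we replace $\ul{u}$ by $\ul{u}-c_{0}d$, where $c_{0}$ is so small that (\ref{sub}) still holds with $\mu_{0}/2$. Define
\[
\eta(X)=x_{n+1}-\ul{u}(x),\qquad U_{\delta}=\{X\in M:\ d\leq d_{0},\ \eta\leq\delta\}.
\]
On $M$ we have $c_{0}d\leq\eta\leq Cd$ in the strip. So for $\delta<c_{0}d_{0}$, the boundary of $U_{\delta}$ is contained in $\de M\cup\{\eta=\delta\}$.

\begin{lemma}\label{eta}
There is a uniform $\delta_{0}>0$ such that
\[
\cL\eta\leq-c\cF+C|\nabla\eta|_{F}^{2}\quad\text{in $U_{\delta_{0}}$}.
\]
\end{lemma}

\begin{proof}
Write $\ul{\kappa}=\kappa[\ul{u}]$ and $\mathbf{1}=(1,\dots,1)$. For small $c_{1}$ and $\delta_{0}$, we have $\ul{\kappa}-2c_{1}\mathbf{1}\in\Gamma_{k}$ and $F(\ul{\kappa}-2c_{1}\mathbf{1})\geq\psi(X,\ul{\nu})$ in $U_{\delta_{0}}$. Note that $D\eta=-|D\eta|\ul{\nu}$, and that $-D^{2}\eta/|D\eta|$ restricts on $\ul{\nu}^{\perp}$ to the second fundamental form $\ul{h}$ of the graph of $\ul{u}$. Hence, for large $C$,
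\[
\Phi:=-\frac{D^{2}\eta}{|D\eta|}+C\ul{\nu}\otimes\ul{\nu}-c_{1}I\geq(\ul{h}-2c_{1}I)\oplus(\max_{i}\ul{\kappa}_{i})
\]
on $\ul{\nu}^{\perp}\oplus\mathbb{R}\ul{\nu}$. By Cauchy's interlacing theorem, the ordered eigenvalues of the restriction of $\Phi$ to any hyperplane are at least $\ul{\kappa}_{i}-2c_{1}$. The concavity and homogeneity of $F$, together with (\ref{convex}), give
\[
\sum_{i}F_{i}\Phi(e_{i},e_{i})\geq F(\Phi|_{TM})\geq\psi(X,\ul{\nu})\geq\la D_{\nu}\psi(X,\nu),\ul{\nu}\ra.
\]
Since $\cL\eta=\sum F_{i}D^{2}\eta(e_{i},e_{i})+|D\eta|\la D_{\nu}\psi,\ul{\nu}\ra$, the lemma follows.
\end{proof}

At each point over the strip, $D\eta$ and $Dd$ span a $2$-plane in $\mathbb{R}^{n+1}$. Let $\pi$ be the orthogonal projection onto its orthogonal complement. Let $J$ be rotation by a right angle on this plane, and zero on the complement. Both are matrix fields with uniformly bounded $C^{3}$ norms. Define
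\[
t=\pi\nu,\qquad m=J\nu.
\]
Then $m$ is tangent to $M$, $|m|^{2}=1-|t|^{2}$, and
\begin{equation}\label{tm}
t_{i}=\kappa_{i}\pi e_{i}+(D_{i}\pi)\nu,\qquad m_{i}=\kappa_{i}Je_{i}+(D_{i}J)\nu.
\end{equation}
Along $\de M$ the range of $\pi$ is $T\de M$, so $t=0$ there. We choose the orientation of $J$ so that $m$ is the inner unit conormal of $\de M$.

\begin{lemma}\label{mixed}
We have $|t|\leq C\eta$ in $U_{\delta_{0}}$.
\end{lemma}

\begin{proof}
Let $T=t/\chi$. Then $T_{i}=\chi^{-1}\kappa_{i}\pi\hat{e}_{i}+O(1)$, where $\hat{e}=e-\chi^{-1}\la e,E\ra\nu$. For tangent $e$, the vector $\hat{e}=(z,0)$ is horizontal and $|z|\geq|e|$. If $z\perp Dd$, then $(z,\la z,D\ul{u}\ra)$ lies in the range of $\pi$, so $|\pi\hat{e}|\geq c|e|$. This inequality therefore holds on a hyperplane of $TM$. Hence $|\pi\hat{e}_{i}|\geq c/2$ for all $i$ except at most one index $r$, and
\[
|\nabla T|_{F}^{2}\geq cV_{r}-C\cF.
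\]
By (\ref{field}), $\cL T+2\sum F_{i}(\log\chi)_{i}T_{i}=O(\cK)$. Fix a unit vector $Z\in\mathbb{R}^{n+1}$ and let $g=\la T,Z\ra+|T|^{2}$. Using (\ref{K}), we get
\[
\cL g\geq cV_{r}-C\cF-C\sum_{i}F_{i}|\kappa_{i}g_{i}|.
\]
Apply (\ref{drift}) with $Y=\nabla g$. Choose a uniform $\alpha$ so large that $C\sqrt{V_{r}}|\nabla g|_{F}\leq cV_{r}+\alpha|\nabla g|_{F}^{2}$. Then $\tilde{g}=e^{\alpha g}-1$ satisfies
\[
\cL\tilde{g}\geq-C\cF-C\ve\cF|\nabla\tilde{g}|-C_{\ve}\sqrt{\cF}\,|\nabla\tilde{g}|_{F}.
\]
At an interior maximum of $\tilde{g}-\beta(1-e^{-N\eta})$ we have $\nabla\tilde{g}=\beta Ne^{-N\eta}\nabla\eta$. Lemma \ref{eta} then gives
\[
0\geq-C\cF+\beta Ne^{-N\eta}\Big((c-C\ve)\cF+(N-C)|\nabla\eta|_{F}^{2}-C_{\ve}\sqrt{\cF}\,|\nabla\eta|_{F}\Big).
\]
This is impossible if we choose $\ve$ small, then $N$ large, then $\beta$ large. For large $\beta$, the function is also nonpositive on $\de U_{\delta_{0}}$. Thus $\la T,Z\ra\leq g\leq C\eta$ for all unit $Z$.
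\end{proof}

We decrease $\delta_{0}$ so that $|t|\leq1/2$, and collect some consequences. The vectors $m$ and $\nu-t$ form an orthogonal basis of $\ker\pi$ and have equal length. So every tangent vector $\xi$ satisfies
\[
\xi=\pi\xi+|m|^{-2}\big(\la\xi,m\ra m-\la\xi,t\ra(\nu-t)\big).
\]
For $|\xi|=1$ it follows that
\begin{equation}\label{geometry}
\Big|\xi^{i}-\frac{\la\xi,m\ra}{|m|^{2}}m^{i}\Big|\leq2|\pi e_{i}|,\quad
1-\frac{(m^{i})^{2}}{|m|^{2}}\leq2|\pi e_{i}|,\quad
|\la\xi,Je_{i}\ra|\leq C\eta.
\end{equation}
The second inequality is the first one with $\xi=e_{i}$. In the same basis,
\begin{equation}\label{Deta}
D\eta=\mu m+\mu'(\nu-t),\qquad\text{so}\quad \eta_{i}=\mu m^{i}+O(\eta).
\end{equation}
Here $\mu$ and $\mu'$ are bounded, and their derivatives along $e_{i}$ are $O(1+|\kappa_{i}|)$.

Define
\[
\cZ=\cF+|\nabla t|_{F}^{2}.
\]
By (\ref{tm}), $\sum F_{i}\kappa_{i}^{2}|\pi e_{i}|^{2}\leq C\cZ$. By (\ref{geometry}), $|\pi e_{i}|\geq1/4$ for all $i$ except at most one index $r$, so $V_{r}\leq C\cZ$. Lemma \ref{algebra} now gives, for $|Y|\leq C$,
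\begin{equation}\label{KZ}
\cK\leq C\cZ,\qquad \sum_{i}F_{i}(1+|\kappa_{i}|)|Y^{i}|\leq\ve\cZ+C_{\ve}|Y|_{F}^{2}.
\end{equation}

\begin{lemma}\label{barrier}
Let $v=w(\eta-N\eta^{2}-|t|^{2})$. If $N$ is large and $\delta$ is small depending on $N$, then in $U_{\delta}$,
\[
c\eta\leq v\leq\eta,\qquad \cJ v\leq-c\big(\cZ+\eta V+N|\nabla\eta|_{F}^{2}\big),
\]
where $c$ is independent of $N$ and $\delta$.
\end{lemma}

\begin{proof}
Write $v=w\tilde{v}$. For small $\delta$, we have $2N\eta\leq1/2$ and $\eta/2\leq\tilde{v}\leq\eta$. Since $\cL t=-Vt+O(\cZ)$, Lemmas \ref{eta} and \ref{mixed} give
\[
\cL\tilde{v}\leq-c\cZ-(2N-C)|\nabla\eta|_{F}^{2}+C\eta^{2}V+C\eta\cZ.
\]
By (\ref{w}) and (\ref{KZ}),
\[
\tilde{v}\cJ w+2\sum_{i}F_{i}w_{i}\tilde{v}_{i}\leq-c\eta V+C\eta+C\ve\cZ+C_{\ve}|\nabla\eta|_{F}^{2}+C\eta\sqrt{V\cZ}.
\]
Note that $\eta\sqrt{V\cZ}\leq\sqrt{\delta}(\eta V+\cZ)$. It suffices to choose $\ve$ small, then $N$ large, then $\delta$ small.
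\end{proof}

We now introduce the main test function. For a tangent vector $\xi$, let
\[
W(\xi)=h(\xi,\xi)+\big\la(D_{\pi\xi}\pi)\pi\xi,\nu\big\ra.
\]
A geodesic of $\de M$ with velocity $e$ has acceleration $(D_{e}\pi)e$. Hence $W=0$ on $T\de M$. Given parameters $\ve$, $N$, $\delta$, $\Lambda\geq1/\delta$ and $0<\tau\leq\ve/\Lambda$, we define on $U_{\delta}\setminus\de M$
\[
a=\ve v+\tau w,\qquad p=\log(1+\Lambda\eta)+\frac{N|t|^{2}}{\eta},
\]
and
\[
B(\xi)=a|\xi|^{2}+\frac{w\la\xi,m\ra^{2}}{p},\qquad Q=\max_{|\xi|=1}\frac{W(\xi)}{B(\xi)}.
\]
The following lemma is the key step.

\begin{lemma}\label{key}
There are uniform constants $\ve$, $N$, $\delta$ with the following property. For every $\Lambda\geq1/\delta$ there is a constant $C'$, independent of $\tau$, such that if $Q$ attains its maximum at a point $X_{0}$ with $0<\eta<\delta$, then $Q(X_{0})\leq C'$.
\end{lemma}

\begin{proof}
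Let $S=Q(X_{0})$, which we may assume to be at least $1$, and let $\xi$ be a maximizing unit vector. We set
\[
s=\la\xi,m\ra,\quad \ell=\frac{s}{p},\quad \gamma=\frac{\Lambda}{1+\Lambda\eta},\quad y=\frac{t}{\eta},\quad \cY=\eta^{2}|\nabla y|_{F}^{2}.
\]
The definitions give
\begin{equation}\label{sizes}
\frac{1}{2\delta}\leq\gamma\leq\Lambda,\qquad \gamma\eta\leq\min\{1,p\},\qquad \eta\leq2\delta p,\qquad c\ve\eta\leq a\leq\frac{\ve}{\gamma}.
\end{equation}
Since $|y|\leq C$ and $t_{i}=\eta y_{i}+\eta_{i}y$, we also have
\begin{equation}\label{ZY}
|\kappa_{i}||\pi e_{i}|\leq\eta|y_{i}|+C,\qquad \cZ\leq C(\cF+\cY).
\end{equation}
The good terms will be
\[
G_{1}=\ve\big(\cZ+\eta V+N|\nabla\eta|_{F}^{2}\big),\quad G_{2}=\gamma\ell^{2}\cF,\quad G_{3}=\frac{N\ell^{2}\cY}{\eta},\quad G_{4}=p\ell^{2}V.
\]
Let $G$ be their sum, and note that $G\geq c\ve$.

In this proof, $c$ and $C$ are independent of the parameters. Constants $C'$ may depend on $\ve$, $N$, $\delta$, $\Lambda$, but not on $\tau$ or $S$. We call a quantity \emph{negligible}, and denote it by $\mathcal{E}$, if its absolute value at $X_{0}$ is at most
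\begin{equation}\label{negligible}
\big(C\ve+C_{\ve}N^{-1/2}+C_{\ve,N}\delta^{1/2}+C'S^{-1}\big)G.
\end{equation}
We always take $N$ and $\delta$ as in Lemma \ref{barrier}, with $\delta$ so small that $N|y|^{2}\leq\gamma$.

\smallskip
\emph{Step 1: Negligible quantities.} Let $\cH=\sum F_{i}(1+|\kappa_{i}|)(|m^{i}|+\eta)$. We claim that the following are negligible:
\begin{equation}\label{list}
a\cZ,\quad |\ell|\cZ,\quad |\ell|\sqrt{V\cY},\quad \gamma^{2}\ell^{2}|m|_{F}^{2},\quad \gamma^{2}\ell^{2}|\nabla\eta|_{F}^{2},\quad \gamma\ell^{2}\cH,\quad \gamma\ell^{2}.
\end{equation}
Since $\cZ\geq c$, the same then holds for $a$ and $\ell$.

By (\ref{sizes}) and (\ref{ZY}), $\gamma\ell^{2}\cZ\leq CG$. So the first three quantities are at most $2\delta G$, $C(\delta/\ve)^{1/2}G$ and $(\ve N)^{-1/2}G$, respectively.

Since $\xi$ maximizes $W/B$ on $T_{X_{0}}M$,
\begin{equation}\label{eigen}
A\xi=S(a\xi+w\ell m)+O(1).
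\end{equation}
On the other hand, (\ref{geometry}) and $s^{2}V=pG_{4}$ give
\begin{equation}\label{Axi}
|A\xi|_{F}^{2}\leq C(s^{2}V+\cZ)\leq C'G.
\end{equation}
Therefore
\[
\gamma^{2}\ell^{2}|m|_{F}^{2}\leq C\gamma^{2}a^{2}\cF+C'S^{-2}G\leq(C\ve+C'S^{-2})G.
\]
The fifth quantity is then negligible by (\ref{Deta}) and $\gamma^{2}\ell^{2}\eta^{2}\cF\leq\delta G_{2}$. For the sixth, (\ref{KZ}) gives
\[
\gamma\ell^{2}\cH\leq(\ve+C\delta)\gamma\ell^{2}\cZ+2\delta C_{\ve}\gamma^{2}\ell^{2}|m|_{F}^{2}.
\]
Finally, if $\cF\geq1/\ve$, then $\gamma\ell^{2}\leq\ve G_{2}$. Otherwise $|\kappa|\leq C_{\ve}$ by (\ref{trace}). Then $Sa\leq W(\xi)\leq C_{\ve}$, and (\ref{eigen}) gives $S|\ell|\leq C_{\ve}$. So $\gamma\ell^{2}\leq C'S^{-2}G$ in this case. The claim follows.

\smallskip
\emph{Step 2: The extension of $\xi$.} Let $\omega$ be the tangent vector at $X_{0}$ with $\omega^{i}=\la\xi,(D_{i}J)\nu\ra$. We extend $\xi$ by (\ref{extension}), with
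\[
\Theta e=\frac{\la m,e\ra\omega-\la\omega,e\ra m}{|m|^{2}},\qquad
\lambda=(\gamma+N|y|^{2})\mu\ell-\frac{\la\omega,m\ra}{|m|^{2}}.
\]
Then $|\Theta|\leq C$ and $|\lambda|\leq C(1+\gamma|\ell|)$. As an $\mathbb{R}^{n+1}$-valued function, $\xi$ satisfies at $X_{0}$
\begin{equation}\label{xi}
\xi_{i}=\lambda e_{i}+\Theta e_{i}-\kappa_{i}\xi^{i}\nu,\qquad
\cL\xi=-\sum_{i}F_{i}\kappa_{i}^{2}\xi^{i}e_{i}+O(1+|\lambda|).
\end{equation}
Indeed, the normal component of $\cL\xi$ is $-2\lambda\psi-\la D_{X}\psi,\xi\ra$ by the differentiated equation.

Now $s$ is a function near $X_{0}$, and at $X_{0}$,
\[
\begin{split}
s_{i}&=\la\lambda m-\Theta m+\omega,e_{i}\ra+\kappa_{i}\la\xi,Je_{i}\ra
=(\gamma+N|y|^{2})\mu\ell m^{i}+\kappa_{i}\la\xi,Je_{i}\ra,\\
p_{i}&=(\gamma+N|y|^{2})\eta_{i}+2N\eta\la y,y_{i}\ra.
\end{split}
\]
Let $P=\nabla s-\ell\nabla p$. By (\ref{geometry}) and (\ref{Deta}),
\[
|P^{i}|\leq C\eta\big(|\kappa_{i}|+\gamma|\ell|+N|\ell||y_{i}|\big).
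\]
Using (\ref{sizes}), we obtain
\begin{equation}\label{P}
\frac{|P|_{F}^{2}}{p}\leq C\delta\big(\eta V+G_{2}+NG_{3}\big)\leq C_{\ve,N}\delta G.
\end{equation}

\smallskip
\emph{Step 3: The term $ws^{2}/p$.} We use the identities
\begin{equation}\label{quotient}
\nabla\frac{s^{2}}{p}=2\ell P+\ell^{2}\nabla p,\qquad
\cL\frac{s^{2}}{p}=\frac{2|P|_{F}^{2}}{p}+2\ell\cL s-\ell^{2}\cL p.
\end{equation}
Put $I=\sum F_{i}\la m_{i},e_{i}\ra$. Since $J$ is skew-symmetric, (\ref{tm}) gives $|I|\leq C\cF$. From (\ref{xi}), $\cL m=-Vm+O(\cZ)$ and $\la m_{i},\nu\ra=-\kappa_{i}m^{i}$, we compute
\[
\cL s=2\lambda I+\sum_{i}F_{i}\kappa_{i}^{2}(\xi^{i}m^{i}-s)+O(\cZ+|\lambda|).
\]
By (\ref{geometry}), $|\xi^{i}m^{i}-s|\leq4|\pi e_{i}|$. So the sum is $O(\sqrt{V\cY}+\cZ)$ by (\ref{ZY}). Using (\ref{list}) and $N\ell^{2}\cF\leq2N\delta G_{2}$, we get
\[
2\ell\cL s=4\gamma\ell^{2}\mu I+\mathcal{E}.
\]
To identify $\mu I$, differentiate the first identity of (\ref{Deta}) along $e_{i}$, take the inner product with $F_{i}e_{i}$, and sum:
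\[
\sum_{i}F_{i}D^{2}\eta(e_{i},e_{i})=\mu I+\mu'\psi+\sum_{i}F_{i}\big(\mu_{i}m^{i}-\mu'_{i}t^{i}-\mu'\la t_{i},e_{i}\ra\big).
\]
Since $|t_{i}|\leq\eta|y_{i}|+C(|m^{i}|+\eta)$, this shows
\[
|\cL\eta-\mu I|\leq C\big(1+\cH+\sqrt{\cF\cY}\big).
\]
Also $\gamma\ell^{2}\sqrt{\cF\cY}\leq N^{-1/2}G$. Hence
\begin{equation}\label{Ls}
2\ell\cL s=4\gamma\ell^{2}\cL\eta+\mathcal{E}.
\end{equation}

Next, by (\ref{ZY}) and $|\cL\eta|\leq C\cF$, for small $\delta$ we have
\[
\cL\frac{|t|^{2}}{\eta}=\frac{2\cY}{\eta}+2\la y,\cL t\ra-|y|^{2}\cL\eta\geq\frac{\cY}{\eta}-C(\eta V+\cF).
\]
Since $N\ell^{2}(\eta V+\cF)\leq2N\delta G$, it follows that
\begin{equation}\label{Lp}
-\ell^{2}\cL p\leq-\gamma\ell^{2}\cL\eta+\gamma^{2}\ell^{2}|\nabla\eta|_{F}^{2}-G_{3}+\mathcal{E}.
\end{equation}
Substitute (\ref{P}), (\ref{Ls}) and (\ref{Lp}) into (\ref{quotient}). By Lemma \ref{eta} and (\ref{list}),
\[
\cL\frac{s^{2}}{p}\leq3\gamma\ell^{2}\cL\eta-G_{3}+\mathcal{E}\leq-cG_{2}-G_{3}+\mathcal{E}.
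\]

It remains to include the weight $w$. By (\ref{w}) and $s^{2}/p\leq|\ell|$, we have $(s^{2}/p)\cJ w\leq-\chi_{0}G_{4}+\mathcal{E}$. The cross term satisfies
\[
\begin{split}
\Big|\sum_{i}F_{i}w_{i}\Big(\frac{s^{2}}{p}\Big)_{i}\Big|
&\leq2|\ell|\sqrt{V}\,|P|_{F}+C\gamma\ell^{2}\cH+CN\ell^{2}\sqrt{V\cY}\\
&\leq2\big(G_{4}|P|_{F}^{2}/p\big)^{1/2}+C\gamma\ell^{2}\cH+C(N\delta G_{3}G_{4})^{1/2},
\end{split}
\]
so it is negligible. We conclude that
\begin{equation}\label{B1}
\cJ\Big(\frac{ws^{2}}{p}\Big)\leq-c(G_{2}+G_{3}+G_{4})+\mathcal{E}.
\end{equation}

\smallskip
\emph{Step 4: The term $a|\xi|^{2}$.} By Lemma \ref{barrier} and (\ref{w}), $\cJ a\leq-cG_{1}+Ca$. Moreover, $|a_{i}|\leq C\ve|\eta_{i}|+Ca(1+|\kappa_{i}|)$. Thus (\ref{extension}) gives
\[
\cJ(a|\xi|^{2})\leq-cG_{1}+Ca(1+\gamma^{2}\ell^{2})\cF+C(1+\gamma|\ell|)\big(\ve\sqrt{\cF}\,|\nabla\eta|_{F}+a\cZ\big).
\]
We estimate the errors by
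\begin{gather*}
a\gamma^{2}\ell^{2}\cF\leq\ve G_{2},\qquad \ve\sqrt{\cF}\,|\nabla\eta|_{F}\leq N^{-1/2}G_{1},\qquad \gamma|\ell|a\cZ\leq|\ell|\cZ,\\
\ve\gamma|\ell|\sqrt{\cF}\,|\nabla\eta|_{F}\leq\ve G_{1}+\gamma^{2}\ell^{2}|\nabla\eta|_{F}^{2}.
\end{gather*}
By (\ref{list}) they are all negligible. Together with (\ref{B1}), this yields
\begin{equation}\label{JB}
\cJ\big(B(\xi)\big)\leq-cG+\mathcal{E}.
\end{equation}

\smallskip
\emph{Step 5: The term $W(\xi)$.} Let $\zeta=\pi\xi$. In Euclidean components,
\[
W(\xi)-h(\xi,\xi)=\sum_{\alpha,\beta}\la Z_{\alpha\beta},\nu\ra\zeta^{\alpha}\zeta^{\beta},
\]
where the $Z_{\alpha\beta}$ are ambient vector fields with bounded $C^{2}$ norms. By (\ref{xi}) and $|\pi\nu|\leq C\eta$,
\[
|\zeta_{i}|\leq C(1+|\lambda|+\eta|\kappa_{i}|),\qquad
|\cL\zeta|\leq C|A\xi|_{F}\sqrt{\cZ}+C(1+|\lambda|)\cZ.
\]
Combining this with (\ref{field}), (\ref{Axi}) and $\gamma\ell^{2}\cZ\leq CG$,
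\[
\big|\cJ\big(W(\xi)-h(\xi,\xi)\big)\big|\leq C\big((1+\lambda^{2})\cZ+\eta V+|A\xi|_{F}^{2}\big)\leq C'G.
\]
By (\ref{eigen}) and $\gamma a\leq\ve$,
\[
(1+|\lambda|)(1+|A\xi|)\leq CS(a+|\ell|+\gamma\ell^{2})+C'G.
\]
So Lemma \ref{second} and (\ref{list}) show that $S^{-1}\cJ(W(\xi))$ is bounded below by a negligible quantity.

The function $W(\xi)-SB(\xi)$ has a local maximum equal to zero at $X_{0}$. By (\ref{JB}) and (\ref{negligible}),
\[
0\geq\big(c-C\ve-C_{\ve}N^{-1/2}-C_{\ve,N}\delta^{1/2}-C'S^{-1}\big)G.
\]
Choose $\ve$ small, then $N$ large, then $\delta$ small. These choices do not depend on $\Lambda$ or $\tau$. Since $G>0$, we obtain $S\leq C'$.
\end{proof}

From now on $\ve$, $N$ and $\delta$ are fixed. We use the remaining parameter $\Lambda$ to deal with the inner boundary of $U_{\delta}$.

\begin{lemma}\label{tangential}
In $U_{\delta}$, we have $W(\xi)\leq C\eta|\xi|^{2}$ for every tangent vector $\xi\perp m$.
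\end{lemma}

\begin{proof}
Let $S=\sup Q$. We may assume $S>0$. Consider unit vectors converging to a vector $\xi$ based on $\de M$. If $\xi\perp m$, then $W\to0$ while $B\geq\tau\chi_{0}$. Otherwise $B\to\infty$. So $Q\to0$ at $\de M$, and $S$ is attained at a point with $0<\eta\leq\delta$.

Suppose that $\eta=\delta$ at this point. Then $\kappa_{\max}\geq cS\ve\delta-C$ there. For $0<\delta'<\delta$, on $\{\eta=\delta'\}$ we have
\[
\kappa_{\max}\leq S\theta+C,\qquad\text{where}\quad \theta=\ve\delta'+\frac{\ve}{\Lambda}+\frac{1}{\log(1+\Lambda\delta')}.
\]
Apply Lemma \ref{interior} to $M'=M\setminus\{X\in U_{\delta}:\eta<\delta'\}$. This gives $cS\ve\delta\leq CS\theta+C$, with $c$ and $C$ independent of $\delta'$ and $\Lambda$. Fix $\delta'$ small and then $\Lambda$ large, so that $C\theta\leq c\ve\delta/2$. Then $S$ is uniformly bounded.

If instead $\eta<\delta$ at the maximum point, Lemma \ref{key} bounds $S$ for this $\Lambda$. In both cases the bound is independent of $\tau$. For $\xi\perp m$ we get $W(\xi)\leq C(\ve\eta+\tau)|\xi|^{2}$, and we let $\tau\to0$.
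\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{mixed}, $|\nabla t|\leq C$ on $\de M$. So (\ref{tm}) gives $|\pi A|\leq C$ there, that is,
\begin{equation}\label{Ae}
|Ae|\leq C\quad\text{for all unit vectors $e\in T\de M$}.
\end{equation}
By Lemma \ref{interior}, it remains to bound $h(m,m)$ from above on $\de M$.

Fix a point of $\de M$ and a unit vector $e$ tangent to $\de M$ there. Near this point, consider the tangent field
\[
\xi=e-\la e,\nu\ra\nu-|m|^{-2}\la e,m\ra m,
\]
which is orthogonal to $m$. At the given point, $\xi=e$, and the derivative of $\xi$ is bounded by (\ref{tm}), (\ref{Ae}) and $Je=0$. Since $W(e)=0$, we can differentiate the inequality of Lemma \ref{tangential} in the direction $m$. We obtain
\[
h_{eem}+\la(D_{e}\pi)e,Am\ra\leq C.
\]
Let a dot denote differentiation along the geodesic of $\de M$ with velocity $e$. The left side is exactly $\la\ddot{\nu},m\ra$. By (\ref{Ae}), $|\dot{\nu}|\leq C$. Differentiating $\pi\nu=0$ and $|\nu|^{2}=1$ twice, we conclude that along every unit speed geodesic of $\de M$,
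\begin{equation}\label{semiconcave}
|\dot{\nu}|+|\dot{m}|+|\pi\ddot{\nu}|+|\la\ddot{\nu},\nu\ra|\leq C,\qquad \la\ddot{\nu},m\ra\leq C.
\end{equation}

Now fix $X_{0}\in\de M$. Let $m_{0}$ and $q_{0}$ be the values of $m$ and $\pi Am$ at $X_{0}$, so that $|q_{0}|\leq C$. In a uniform neighborhood of $X_{0}$ in $\de M$ we have $\la m,m_{0}\ra\geq0$, and hence $\la\ddot{\nu},m_{0}\ra\leq C$ by (\ref{semiconcave}). Taylor's formula gives
\[
\la\nu,m_{0}\ra\leq\la q_{0},X-X_{0}\ra+C|X-X_{0}|^{2}
\]
in this neighborhood. After increasing $C$, this holds on all of $\de M$. Define
\[
Z=m_{0}-\Big(\frac{\la q_{0},X-X_{0}\ra}{\chi(X_{0})}+C_{1}|X-X_{0}|^{2}\Big)E.
\]
The function $\chi$ is uniformly Lipschitz on $\de M$. So for a large uniform $C_{1}$, we have $\la Z,\nu\ra\leq0$ on $\de M$, with equality at $X_{0}$.

For large $C_{2}$, the function $g=\la Z,\nu\ra-C_{2}v$ is nonpositive on $\de U_{\delta}$. Suppose that $\theta=\max_{U_{\delta}}g/\chi$ is positive. Then $\theta\leq C$, independently of $C_{2}$. At a maximum point, (\ref{field}), (\ref{KZ}) and Lemma \ref{barrier} give
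\[
0\geq\cJ(g-\theta\chi)\geq(cC_{2}-C)\cZ,
\]
which is false for large $C_{2}$. Thus $\la Z,\nu\ra\leq C_{2}\eta$ in $U_{\delta}$. Differentiating at $X_{0}$ in the direction $m_{0}$, we obtain $h(m_{0},m_{0})\leq C$.
\end{proof}

\section{Proofs of Theorem \ref{existence} and Corollary \ref{serrin}}

\begin{proof}[Proof of Theorem \ref{existence}]
We mollify $\psi$ in $X$, using a partition of unity in $x$ and inward translations near $\de\Omega$. We then average over small rotations of $\nu$ and add a small positive multiple of $|\nu|$. This produces smooth positive functions $\psi^{(j)}$ that converge locally uniformly to $\psi$ and are locally bounded in $C^{2}$. They satisfy (\ref{convex}) and are nondecreasing in $x_{n+1}$. For large $j$, $\ul{u}$ is a strict subsolution for $\psi^{(j)}$, with a margin independent of $j$.

Fix such a $j$. For $0\leq\theta\leq1$, consider
\begin{equation}\label{path}
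F(\kappa[u])=(1-\theta)F(\kappa[\ul{u}](x))+\theta\psi^{(j)}(X,\nu),\qquad u=\varphi\ \text{ on $\de\Omega$}.
\end{equation}
For $\theta=0$, $\ul{u}$ is a solution. The right side is nondecreasing in $x_{n+1}$, so the linearized operator is invertible at every admissible solution. By the continuity method, it suffices to establish estimates for $\theta$ bounded away from zero. In this range $\ul{u}$ is a strict subsolution with a fixed margin.

By the comparison principle, $\ul{u}\leq u\leq\ol{u}$. If $k<n$, we take $\ol{u}$ to be the smooth solution of the minimal surface equation with boundary values $\varphi$, which exists on a mean convex domain by \cite{JS68}. If $k=n$, we take the harmonic extension of $\varphi$. This bounds $u$ in $\Omega$ and $Du$ on $\de\Omega$.

For the global gradient bound, we follow \cite{CNS88}. Write $z=x_{n+1}$ and consider an interior maximum of $-\log\chi+\beta z$. Since $\chi_{i}=-\kappa_{i}z_{i}$, we have $\kappa_{i}=-\beta\chi<0$ whenever $z_{i}\neq0$. So $|\nabla z|_{F}^{2}\geq c(1-\chi^{2})$ by (\ref{trace}). By (\ref{LX}) and the monotonicity in $z$, we have $\cL\chi\leq C\chi$ and $\cL z\geq-C$. These constants do not involve a gradient bound. Hence
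\[
0\geq c\beta^{2}(1-\chi^{2})-C\beta-C.
\]
For a large fixed $\beta$, this forces $\chi^{2}\geq1/2$ at the maximum point. Thus $Du$ is bounded.

Theorem \ref{main} now bounds $D^{2}u$. For fixed $j$, equation (\ref{path}) is then uniformly elliptic and concave in $D^{2}u$. The global Evans-Krylov and Schauder estimates (see \cite[Chapter 17]{GT}) complete the continuity method. At $\theta=1$ we obtain smooth admissible solutions $u^{(j)}$, whose $C^{2}$ bound is independent of $j$.

A subsequence converges in $C^{1}(\ol{\Omega})$ to some $u\in C^{1,1}(\ol{\Omega})$. By the stability of viscosity solutions, every function touching $u$ from above satisfies $\kappa\in\ol{\Gamma}_{k}$ and $F\geq\psi$ at the contact point. Every function touching $u$ from below satisfies $\kappa\notin\Gamma_{k}$ or $F\leq\psi$ there. Hence $\kappa[u]\in\ol{\Gamma}_{k}$ and $\sigma_{k}(\kappa[u])=f$ wherever $u$ is twice differentiable.
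\end{proof}

\begin{proof}[Proof of Corollary \ref{serrin}]
Since $\kappa'\in\Gamma_{k-1}$, the boundary is mean convex. It suffices to construct the subsolution required in Theorem \ref{existence}. Extend $\varphi$ smoothly to $\ol{\Omega}$. After subtracting a constant from $u_{0}$, we have $\varphi-L+1<u_{0}<\varphi-1$ for some constant $L$.

At a point of $\de\Omega$, let $A_{0}=\operatorname{diag}(\kappa',0)$ be the second fundamental form of the cylinder $\de\Omega\times\mathbb{R}$. Its eigenvalues lie in $\ol{\Gamma}_{k}$, and $F(A_{0})\geq\psi$. Let $q$ be the projection of $(D\varphi,-1)$ onto the tangent space of the cylinder. Its last component is $-1$, so
\[
\sigma_{k}(A_{0}+q\otimes q)\geq\sigma_{k}(\kappa')+\sigma_{k-1}(\kappa').
\]
By compactness and concavity, there is $c_{1}>0$ such that, for $0<\theta\leq1$, the matrix $A_{0}+\theta(q\otimes q-c_{1}I)$ has eigenvalues in $\Gamma_{k}$ and
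\begin{equation}\label{gain}
F\big(A_{0}+\theta(q\otimes q-c_{1}I)\big)\geq F(A_{0})+c_{1}\theta.
\end{equation}

Let $u_{1}=\varphi-N^{-1}\log(1+d/\ve)$ on the strip $d\leq\ve(e^{NL}-1)$. Its graph is the zero set of $\rho=\ve(e^{N(\varphi-x_{n+1})}-1)-d$. Put $\theta=N^{2}(\ve+d)$. On this graph,
\[
D\rho=-Dd+O(\theta/N),\qquad D^{2}\rho=-D^{2}d+\theta(D\varphi,-1)^{\otimes2}+O(\theta/N).
\]
If $\theta\leq1$, the second fundamental form in a suitable orthonormal frame is therefore $A_{0}+\theta q\otimes q+O(\theta/N)$, where $A_{0}$ and $q$ are taken at the nearest boundary point. Also $\psi\leq F(A_{0})+C\theta/N^{2}$. Choose $N$ large and then $\ve$ small. By (\ref{gain}), $u_{1}$ is an admissible strict subsolution on the strip. It satisfies $u_{1}>u_{0}+1$ on $\de\Omega$, and $u_{1}<u_{0}-1$ on the inner edge of the strip.

We glue $u_{0}$ and $u_{1}$ through the functions $\rho_{i}=e^{R(u_{i}-x_{n+1})}$, $i=0,1$. For large $R$, the interlacing argument of Lemma \ref{eta} shows that, for every hyperplane $\Pi\subset\mathbb{R}^{n+1}$, the eigenvalues of $D^{2}\rho_{i}|_{\Pi}$ lie in $\Gamma_{k}$ and
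\[
F(D^{2}\rho_{i}|_{\Pi})>\psi|D\rho_{i}|.
\]
This condition is convex in $(D\rho_{i},D^{2}\rho_{i})$ and monotone in $D^{2}\rho_{i}$. So it also holds for a regularized maximum $\tilde{\rho}$ of $\rho_{0}$ and $\rho_{1}$, which we choose to equal $\max\{\rho_{0},\rho_{1}\}$ where $|\rho_{0}-\rho_{1}|\geq1/2$. Since $\de\tilde{\rho}/\de x_{n+1}<0$, the set $\{\tilde{\rho}=1\}$ is the graph of a smooth admissible strict subsolution. This function equals $u_{1}$ near $\de\Omega$ and $u_{0}$ near the inner edge of the strip. Extending it by $u_{0}$ gives the required $\ul{u}$.
\end{proof}

\end{document}
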